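\documentclass[11pt]{article}
\usepackage[a4paper, total={17cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{tikz}
\usepackage{hyperref}

\def\C{\mathcal{C}}
\def\id{\mathrm{id}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Isoperiodic confocal families of Poncelet polygons:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dragovi\'c and Radnovi\'c determined when infinitely many conics of a confocal pencil have Poncelet polygons of one and the same period inscribed in a given circle.
The period is then $4$ or $6$, and each of the two cases is characterised by the position of the foci.
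We give a short proof of the whole classification, without Cayley's conditions.
By Vieta's formula, the vertices satisfy a recurrence $z_{j-1}z_{j+1}=f(z_j)$, where the rational function $f$ depends only on the foci.
A degree inequality and a four-step evaluation then decide when this recurrence is periodic.
The same argument gives the theorem of Dragovi\'c and Murad on confocal parabolas.

\emph{AMS subclass:} 14H70, 37J70, 39A23, 51N15
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Since the time of Poncelet and Cayley, it has been known that the closing of a polygon inscribed in one conic and circumscribed about another depends on the two conics alone, and that it is a rare event.
When one of the conics moves in a pencil, one therefore expects any given period to occur only finitely many times.

This paper is about the exceptions found by Dragovi\'c and Radnovi\'c \cite{DR24}, for a fixed circle and an inscribed conic that runs through a confocal pencil.
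They proved that a period is shared by infinitely many conics of the pencil only if it equals $4$ or $6$.
Period $4$ occurs exactly when the foci both lie on the circle or are symmetric with respect to it, and period $6$ exactly when one focus is the centre of the circle and the other lies on the circle \cite[Theorems 3.6, 3.7, 4.6]{DR24}.
Their proof, the only one we know of, expands Cayley's determinants for triangles, quadrangles, pentagons and hexagons, and then analyses the roots of the resulting polynomials case by case.
Dragovi\'c and Murad \cite{DM25} later treated confocal parabolas, also by Cayley's conditions, and found the periods $3$ and $4$.

Here we obtain all three theorems of \cite{DR24} from one argument, which treats every period at once.
If the circle is $|z|=1$ and the foci are $p$ and $q$, consecutive vertices satisfy
$$
z_{j-1}z_{j+1}=f(z_j),\qquad f(z)=\frac{p-z}{1-\bar pz}\cdot\frac{q-z}{1-\bar qz},
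$$
whichever conic of the pencil is chosen.
So the question is when all solutions of this one recurrence are periodic.
If $\deg f=2$, the degrees of the $z_j$ form a convex sequence and grow.
If $\deg f=1$ and neither focus is the centre, four steps starting from $z_0=0$ multiply $z_1$ by a positive number other than $1$.
What remains is $f(z)=c$ and $f(z)=cz$, and these are the quadrangles and the hexagons.
The only result we quote is the Poncelet porism itself.

The recurrence is not new: it appears in Mirman's work on Poncelet curves and numerical ranges, see \cite{Mir03,KM14,HMPS22}.
Recurrences of this shape, and their periods, have been studied on the positive half-line \cite{Mes03,BR05}.
Ours is a QRT map, and the periodic QRT maps were described by Tsuda \cite{Tsu04} by means of rational elliptic surfaces.
Comparing the growth of the two sides of a difference equation is also a known device, see \cite{AHH00,Hal17}, and degree growth was applied to periodicity questions in \cite{BK06}.
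Our contribution is the observation that, for this recurrence, the crudest degree estimate already settles nearly all of the classification.

The plan of the paper is the following.
Section \ref{sec:Poncelet} recalls the porism and derives the recurrence.
In Section \ref{sec:families}, we read off from it the isoperiodic families of quadrangles and hexagons.
Section \ref{sec:other} shows that there are no others, and the full classification is stated there as Theorem \ref{th:main}.
Section \ref{sec:parabolas} applies the same argument to parabolas.

\section{Poncelet porism and a recurrence for the vertices}\label{sec:Poncelet}

As in \cite{DR24}, polygons are considered in the complex projective plane.
Let $\Gamma$ and $\C$ be distinct non-degenerate conics.
Denote by $E$ the curve of all pairs $(z,w)\in\Gamma\times\Gamma$ such that the line through $z$ and $w$ touches $\C$; for $z=w$, that line is the tangent to $\Gamma$.
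The \emph{Poncelet map} is the bijection
$$
P:E\to E,\qquad P(z,w)=(w,z'),
$$
where the lines joining $w$ to $z$ and to $z'$ are the two tangents from $w$ to $\C$, counted with multiplicity.
Its periodic orbits are the polygons inscribed in $\Gamma$ and circumscribed about $\C$.
Its fixed points correspond to the points of tangency of the two conics.
There are at most two of them, and they are not counted as polygons.

\begin{definition}
The conics $\Gamma$ and $\C$ are an \emph{$n$-Poncelet pair} if $P^n$ fixes a point that is not fixed by $P$.
They are a \emph{strict $n$-Poncelet pair} if $n$ is the least positive integer with this property.
\end{definition}

\begin{theorem}[Poncelet porism]\label{th:porism}
If $\Gamma$ and $\C$ are an $n$-Poncelet pair, then $P^n=\id$ on $E$.
\end{theorem}

See \cite{Fla09} for a proof, which includes the case of tangent conics; that case is also discussed in \cite{DR25}.

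From now on, $\Gamma$ is a real circle, of radius $1$ after scaling, and $\C$ belongs to the confocal family
$$
\C(t):\ \frac{x^2}{a-t}+\frac{y^2}{b-t}=1,\qquad a\ge b,
$$
with the foci $F_{1,2}=(\pm\sqrt{a-b},0)$.
We always assume $t\notin\{a,b\}$ and $\C(t)\ne\Gamma$, and we write $E_t$, $P_t$ for the corresponding curve and map.

The line $\ell(x,y):=ux+vy+r=0$ touches $\C(t)$ if and only if $r^2=(a-t)u^2+(b-t)v^2$, that is,
\begin{equation}\label{eq:tangent}
\ell(F_1)\,\ell(F_2)=(b-t)(u^2+v^2).
\end{equation}
This condition has the same form in all Cartesian coordinates.
We move the origin to the centre of $\Gamma$ and represent the foci by complex numbers $p$ and $q$.
The complexified circle is parametrised by $z\in\mathbb{CP}^1$, with $x+iy=z$ and $x-iy=1/z$.
The line through its points $z$ and $w$ is given by
\begin{equation}\label{eq:chord}
\ell=(x+iy)+zw(x-iy)-z-w,
\quad\text{so that}\quad
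u=1+zw,\quad u^2+v^2=4zw.
\end{equation}
Hence, by \eqref{eq:tangent}, the equation of $E_t$ is
\begin{equation}\label{eq:Et}
\bigl((p-w)-z(1-\bar pw)\bigr)\bigl((q-w)-z(1-\bar qw)\bigr)=4(b-t)zw.
\end{equation}

Consider \eqref{eq:Et} as a quadratic equation in $z$.
Its roots are the two neighbours $z$, $z'$ of the vertex $w$, and $t$ enters only its middle coefficient.
By Vieta's formula, $zz'=f(w)$, where
\begin{equation}\label{eq:f}
f=B_pB_q,\qquad B_p(w)=\frac{p-w}{1-\bar pw}.
\end{equation}
Thus, at the points of $E_t$ with both coordinates outside the finite set $S=\{0,\infty,p,q,1/\bar p,1/\bar q\}$, the map $P_t$ coincides with
\begin{equation}\label{eq:T}
T(z,w)=\left(w,\frac{f(w)}{z}\right).
\end{equation}
The map $T$ does not depend on $t$.
It is birational, with the inverse $(z,w)\mapsto(f(z)/w,z)$.

\begin{lemma}\label{lem:pair}
The conics $\Gamma$ and $\C(t)$ are an $n$-Poncelet pair if and only if $T^n$ fixes infinitely many points of $E_t\cap(\mathbb{C}^*)^2$.
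\end{lemma}
\begin{proof}
The curve $E_t$ has at most two points with a prescribed first or second coordinate, and $P_t$ is a bijection.
So all but finitely many points of $E_t$ keep both coordinates outside $S$ during $n$ steps of $P_t$.
At those points, $T^n$ is regular and equals $P_t^n$.
One implication now follows from Theorem \ref{th:porism}, and the other from the fact that $P_t$ has only finitely many fixed points.
\end{proof}

\begin{proposition}\label{prop:periodic}
If $\Gamma$ and $\C(t)$ are an $n$-Poncelet pair for infinitely many $t$, then $T^n=\id$.
\end{proposition}
\begin{proof}
Otherwise, the fixed points of $T^n$ in $(\mathbb{C}^*)^2$ lie on an algebraic curve.
By Lemma \ref{lem:pair}, that curve shares an irreducible component with each of infinitely many curves $E_t\cap(\mathbb{C}^*)^2$.
This is impossible, since by \eqref{eq:Et} those curves are pairwise disjoint.
\end{proof}

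\section{Isoperiodic families of quadrangles and hexagons}\label{sec:families}

The factor $B_p$ in \eqref{eq:f} is the constant $p$ when $|p|=1$.
Otherwise it has degree one, with the zero $p$ and the pole $1/\bar p$.
Cancellation between $B_p$ and $B_q$ is possible only if $p\bar q=1$, which means that the foci are symmetric with respect to $\Gamma$.
Up to an exchange of the foci, we therefore have the following possibilities:
\begin{equation}\label{eq:cases}
\begin{array}{lll}
\deg f=0,\quad f=pq, &\quad\text{if} & |p|=|q|=1\ \text{ or }\ p\bar q=1;\\[2pt]
\deg f=1,\quad f=qB_p, &\quad\text{if} & |q|=1,\ |p|\ne1;\\[2pt]
\deg f=2 &\quad\text{otherwise.}&
\end{array}
\end{equation}

\subsection{Quadrangles}

\begin{proposition}\label{prop:4}
Suppose that the foci both lie on $\Gamma$ or are symmetric with respect to $\Gamma$.
Then, for every $t$, the conics $\Gamma$ and $\C(t)$ are an $n$-Poncelet pair if and only if $4\mid n$.
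\end{proposition}
\begin{proof}
Here $f$ is the constant $c=pq\ne0$, so $T^2(z,w)=(c/z,c/w)$ and $T^4=\id$.
If $4\nmid n$, each point of $(\mathbb{C}^*)^2$ fixed by $T^n$ is fixed by $T^2$, and there are only four such points.
Lemma \ref{lem:pair} gives the statement.
\end{proof}

\subsection{Hexagons}

\begin{proposition}\label{prop:6}
Suppose that one focus is the centre of $\Gamma$ and the other lies on $\Gamma$.
Then, for every $t$, the conics $\Gamma$ and $\C(t)$ are an $n$-Poncelet pair if and only if $6\mid n$.
\end{proposition}
\begin{proof}
After a rotation, $p=0$ and $q=-1$, so $f(w)=w$.
Then $T^2(z,w)=(w/z,1/z)$ and $T^3(z,w)=(1/z,1/w)$, so $T^6=\id$.
If $6\nmid n$, each point of $(\mathbb{C}^*)^2$ fixed by $T^n$ is fixed by $T^2$ or $T^3$, and there are only finitely many such points.
Again we apply Lemma \ref{lem:pair}.
\end{proof}

\begin{remark}
In both cases, $T$ preserves the torus $|z|=|w|=1$, so a polygon with two consecutive real vertices is real.
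The formulas also show that opposite vertices are mirror images of each other in a fixed diameter of $\Gamma$, see Figure \ref{fig:families}.
\end{remark}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=2.2]
\begin{scope}
\draw[thick] (0,0) circle (1);
\draw[thick,gray] (0,-0.342) ellipse (1.2426 and 0.813);
\draw (10:1)--(110:1)--(170:1)--(70:1)--cycle;
\draw[dashed] (170:1)--(-1.089,0.049);
\draw[dashed] (10:1)--(1.089,0.049);
\foreach \k in {10,110,170,70} \fill (\k:1) circle (0.025);
\foreach \k in {200,340} \draw[fill=gray] (\k:1) circle (0.025);
\end{scope}
\begin{scope}[shift={(3.3,0)}]
\draw[thick] (0,0) circle (1);
\draw[thick,gray] (-0.5,0) ellipse (0.8802 and 0.7244);
\draw (30:1)--(130:1)--(100:1)--(330:1)--(230:1)--(260:1)--cycle;
\draw[dashed] (130:1)--(-0.934,0.630);
\draw[dashed] (230:1)--(-0.934,-0.630);
\foreach \k in {30,130,100,330,230,260} \fill (\k:1) circle (0.025);
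\draw[fill=gray] (0,0) circle (0.025);
\draw[fill=gray] (-1,0) circle (0.025);
\end{scope}
\end{tikzpicture}
\caption{The quadrangle $z,\,w,\,c/z,\,c/w$ and the hexagon $z,\,w,\,w/z,\,1/z,\,1/w,\,z/w$. The foci are grey.}\label{fig:families}
\end{figure}

\section{Are there any other isoperiodic families?}\label{sec:other}

In the next two lemmas, $f$ is any non-zero rational function and $T$ is given by \eqref{eq:T}.

\begin{lemma}\label{lem:degree}
If $T^n=\id$ for some $n\ge1$, then $\deg f\le1$.
\end{lemma}
\begin{proof}
Write $T^j(z,w)=(z_j,z_{j+1})$, so that $z_0=z$, $z_1=w$ and $z_{j-1}z_{j+1}=f(z_j)$.
Let $d_j$ be the degree of $z_j$ as a rational function of $w$ over the field $\mathbb{C}(z)$.
The degree of a composition is the product of the degrees, and the degree of a product is at most their sum.
Hence
$$
d_{j-1}+d_{j+1}\ge d_j\deg f.
$$
If $\deg f\ge2$, this gives $d_{j+1}-d_j\ge d_j-d_{j-1}$.
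Since $d_0=0$ and $d_1=1$, we get $d_n\ge n$, which contradicts $z_n=z_0$.
\end{proof}

\begin{lemma}\label{lem:multiplier}
Suppose that $f(0)$ and $f(\infty)$ are finite and non-zero, and let $\kappa=f(0)/f(\infty)$.
If $T^n=\id$, then $\kappa^n=1$.
\end{lemma}
\begin{proof}
Consider $T$ as a rational map of $\mathbb{CP}^1\times\mathbb{CP}^1$.
For all but finitely many $w$, it is regular at each step of the chain
$$
(0,w)\ \mapsto\ (w,\infty)\ \mapsto\ \left(\infty,\frac{f(\infty)}{w}\right)\ \mapsto\ \left(\frac{f(\infty)}{w},0\right)\ \mapsto\ (0,\kappa w),
$$
because neither $0/0$ nor $\infty/\infty$ occurs.
Thus $T^{4n}(0,w)=(0,\kappa^nw)$ for all but finitely many $w$, while $T^{4n}=\id$.
\end{proof}

\begin{theorem}[Dragovi\'c--Radnovi\'c]\label{th:main}
For a positive integer $n$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ and $\C(t)$ are an $n$-Poncelet pair for infinitely many $t$;
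\item[(ii)] $\Gamma$ and $\C(t)$ are an $n$-Poncelet pair for every $t\notin\{a,b\}$;
\item[(iii)] either $4\mid n$ and the foci both lie on $\Gamma$ or are symmetric with respect to $\Gamma$; or $6\mid n$, one focus is the centre of $\Gamma$, and the other lies on $\Gamma$.
\end{itemize}
In particular, if $\Gamma$ and $\C(t)$ are a strict $n$-Poncelet pair for infinitely many $t$, then $n\in\{4,6\}$.
\end{theorem}
\begin{proof}
Propositions \ref{prop:4} and \ref{prop:6} show that (iii) implies (ii), and (ii) clearly implies (i).

Assume (i).
Then $T^n=\id$ by Proposition \ref{prop:periodic}, so $\deg f\le1$ by Lemma \ref{lem:degree}.
We use the list \eqref{eq:cases}.
If $\deg f=0$, Proposition \ref{prop:4} applies and gives $4\mid n$.
If $\deg f=1$, then $f=qB_p$ with $|q|=1$ and $|p|\ne1$.
For $p\ne0$, we would have
$$
\kappa=\frac{f(0)}{f(\infty)}=\frac{qp}{q/\bar p}=|p|^2,
$$
which is not a root of unity, contrary to Lemma \ref{lem:multiplier}.
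So $p=0$, and Proposition \ref{prop:6} gives $6\mid n$.
This proves (iii).

By the same two propositions, the strict period is $4$ in the first case and $6$ in the second.
\end{proof}

\section{View towards confocal parabolas}\label{sec:parabolas}

For the family of parabolas
$$
\mathcal{P}(s):\ y^2=2sx+s^2,\qquad s\ne0,
$$
with the common focus $F=(0,0)$, the degree inequality alone is enough.

\begin{theorem}[Dragovi\'c--Murad]
The conics $\Gamma$ and $\mathcal{P}(s)$ are a strict $n$-Poncelet pair for infinitely many $s$ if and only if either $n=3$ and $F$ lies on $\Gamma$, or $n=4$ and $F$ is the centre of $\Gamma$.
In these cases, they are such a pair for every $s\ne0$.
\end{theorem}
\begin{proof}
The line $\ell=ux+vy+r=0$ touches $\mathcal{P}(s)$ if and only if $2u\,\ell(F)=s(u^2+v^2)$.
Translate the origin to the centre of $\Gamma$, and let $p$ represent the focus.
By \eqref{eq:chord}, the equation \eqref{eq:Et} is replaced by
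$$
(1+zw)\bigl((p-w)-z(1-\bar pw)\bigr)=2szw.
$$
The product of its roots in $z$ is $f(w)=-B_p(w)/w$.
Lemma \ref{lem:pair} and Proposition \ref{prop:periodic} hold for this $f$ and $S=\{0,\infty,p,1/\bar p\}$, with the same proofs.

We have $\deg f=2$ unless $p=0$ or $|p|=1$, so by Lemma \ref{lem:degree} only these two cases need to be considered.
If $p=0$, then $f=1$, and the strict period is $4$ for every $s$, as in Proposition \ref{prop:4}.
If $|p|=1$, then $T(z,w)=(w,-p/(zw))$.
This map satisfies $T^3=\id$ and has three fixed points in $(\mathbb{C}^*)^2$, so the strict period is $3$ for every $s$.
\end{proof}

\begin{thebibliography}{HMPS22}

\bibitem[AHH00]{AHH00}
M.~J. Ablowitz, R. Halburd, and B. Herbst,
\emph{On the extension of the Painlev\'e property to difference equations},
Nonlinearity \textbf{13} (2000), 889--905.

\bibitem[BR05]{BR05}
G. Bastien and M. Rogalski,
\emph{On the algebraic difference equations $u_{n+2}u_n=\psi(u_{n+1})$ in $\mathbb{R}^+_*$, related to a family of elliptic quartics in the plane},
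Adv. Difference Equ. (2005), no.~3, 227--261.

\bibitem[BK06]{BK06}
E. Bedford and K. Kim,
\emph{Periodicities in linear fractional recurrences: degree growth of birational surface maps},
Michigan Math. J. \textbf{54} (2006); arXiv:math/0509645.

\bibitem[DM25]{DM25}
V. Dragovi\'c and M.~H. Murad,
\emph{Poncelet pairs of a circle and parabolas from a confocal family and Painlev\'e VI equations},
arXiv:2501.10795.

\bibitem[DR24]{DR24}
V. Dragovi\'c and M. Radnovi\'c,
\emph{Isoperiodic families of Poncelet polygons inscribed in a circle and circumscribed about conics from a confocal pencil},
Geom. Dedicata \textbf{218} (2024); arXiv:2103.01215.

\bibitem[DR25]{DR25}
V. Dragovi\'c and M. Radnovi\'c,
\emph{Poncelet porism in singular cases},
Regul. Chaotic Dyn. \textbf{30} (2025), no.~4, 598--611.

\bibitem[Fla09]{Fla09}
L. Flatto,
\emph{Poncelet's Theorem},
American Mathematical Society, Providence, RI, 2009.

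\bibitem[Hal17]{Hal17}
R.~G. Halburd,
\emph{Elementary exact calculations of degree growth and entropy for discrete equations},
Proc. R. Soc. A \textbf{473} (2017), 20160831.

\bibitem[HMPS22]{HMPS22}
M. Hunziker, A. Mart\'inez-Finkelshtein, T. Poe, and B. Simanek,
\emph{Poncelet--Darboux, Kippenhahn, and Szeg\H{o}: interactions between projective geometry, matrices and orthogonal polynomials},
J. Math. Anal. Appl. \textbf{511} (2022), 126049.

\bibitem[KM14]{KM14}
Y. Kroll and B. Mirman,
\emph{Almost closed interscribed polygons},
arXiv:1408.3160.

\bibitem[Mes03]{Mes03}
B.~D. Mestel,
\emph{On globally periodic solutions of the difference equation $x_{n+1}=f(x_n)/x_{n-1}$},
J. Difference Equ. Appl. \textbf{9} (2003), 201--209.

\bibitem[Mir03]{Mir03}
B. Mirman,
\emph{UB-matrices and conditions for Poncelet polygon to be closed},
Linear Algebra Appl. \textbf{360} (2003), 123--150.

\bibitem[Tsu04]{Tsu04}
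T. Tsuda,
\emph{Integrable mappings via rational elliptic surfaces},
J. Phys. A \textbf{37} (2004), 2721--2730.

\end{thebibliography}

\end{document}
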